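\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Si}{\Sigma}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\met}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\title{\bf A Divergence Formula for Weingarten Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the Hopf theorem for Codazzi pairs due to
Aledo, Espinar and G\'alvez. It needs neither conformal parameters nor the
similarity principle: once the Codazzi equation is written as a scalar
equation in divergence form, Taylor's formula and the second derivative test
suffice. One integration by parts in the same equation gives their
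classification of the elliptic Weingarten surfaces in $\R^3$ whose curvature
does not change sign, with no height estimates and no theory of ends.
\end{abstract}

\section{Introduction}

A Riemannian metric $I$ and a quadratic form $II=I(S\,\cdot,\cdot)$ on a
surface $\Si$ satisfy the \emph{Codazzi equation} when
\begin{equation}\label{cod}
(\nabla_XS)Y=(\nabla_YS)X
\end{equation}
for all vector fields $X,Y$, where $\nabla$ is the Levi-Civita connection of
$I$. The model case is that of the two fundamental forms of a surface in a
space form.

Aledo, Espinar and G\'alvez \cite{AEG} studied this equation in the presence
of a relation between the mean curvature $H$ and the extrinsic curvature $K$.
Their main abstract result \cite[Theorem 1]{AEG} says that, under a
nondegeneracy condition on the relation, the umbilical points either fill the
surface or are isolated with negative index. It contains the uniqueness
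theorems of Hopf, Liebmann, Bonnet and Christoffel for spheres. Their main
application \cite[Theorem 7]{AEG} extends a theorem of Klotz and Osserman
\cite{KO}, on surfaces in $\R^3$ where $K$ does not change sign, from constant
mean curvature to elliptic relations $H=f(H^2-K)$.

The purpose of this note is to derive both theorems directly from one identity
for the function $t=\sqrt{H^2-K}$, namely
$$
\dv(M\nabla\log t)=2\kappa .
$$
Here $\kappa$ is the Gaussian curvature of $I$ and $M$ is an explicit
self-adjoint endomorphism of trace $2$. The simplification comes from two
properties of $M$:
\begin{enumerate}
\item $M$ is the identity at an umbilical point. An explicit barrier then
gives unique continuation. This replaces both the existence theorem for
conformal parameters and the theory of the inequality
$|Q_{\bar z}|\le h|Q|$.
\item For an elliptic relation, $0\le M\le 2\,\Id$, however much the
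ellipticity degenerates. This is all that a cutoff argument requires, and it
replaces the height estimates, the Alexandrov reflection and the structure
theory of properly embedded surfaces.
\end{enumerate}

The identity is obtained in Section \ref{s2}. In Section \ref{s3} we prove the
abstract Hopf theorem (Theorem \ref{hopf}); beyond calculus and local surface
theory, we quote only the Poincar\'e--Hopf index formula. Section \ref{s4},
which is independent of Section \ref{s3}, contains the classification in $\R^3$
(Theorem \ref{clas}). The only global result quoted there is Sacksteder's
convexity theorem, on which the earlier proofs also depend.

\section{Codazzi pairs and the divergence formula}\label{s2}

As in \cite{AEG}, surfaces are oriented and the data are of class
$\mathcal C^\infty$. The surface $\Si$ is connected and has no boundary.

\begin{definition}
A Codazzi pair on $\Si$ consists of a Riemannian metric
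$I=\met{\cdot}{\cdot}$ and a quadratic form $II=\met{S\,\cdot}{\cdot}$ whose
self-adjoint endomorphism $S$ satisfies \eqref{cod}.
\end{definition}

We write
$$
H=\tfrac12\operatorname{tr}S,\qquad K=\det S,\qquad t=\sqrt{H^2-K},\qquad
S_0=S-H\,\Id .
$$
The principal curvatures are $k_1=H+t$ and $k_2=H-t$, and the umbilical points
are the zeros of $t$. The function $t^2$ is smooth on $\Si$, and $t$ is smooth
on $\Si^*=\{t>0\}$. Gradients, divergences and integrals refer to $I$.

\begin{lemma}\label{ldiv}
Let $(I,II)$ be a Codazzi pair such that $dH=\mu\,dt$ on $\Si^*$ for some
function $\mu$. Let $M=\Id-(\mu/t)S_0$, whose eigenvalues are $1-\mu$ and
$1+\mu$. Then
\begin{equation}\label{div}
\dv(M\nabla\log t)=2\kappa\qquad\mbox{on }\Si^*,
\end{equation}
where $\kappa$ is the Gaussian curvature of $I$.
\end{lemma}

This is the classical computation behind Hilbert's lemma (see \cite{Ch1}),
kept in divergence form. For constant $H$ it reduces to the familiar formula
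$\Delta\log t=2\kappa$, which underlies \cite{KO}.

\begin{proof}
Around a point of $\Si^*$, take parameters $(u,v)$ along the lines of
curvature, so that $I=E\,du^2+G\,dv^2$, $S\partial_u=k_1\partial_u$ and
$S\partial_v=k_2\partial_v$. Since
$\nabla_{\partial_u}\partial_v=\frac{E_v}{2E}\partial_u+\frac{G_u}{2G}\partial_v$,
equation \eqref{cod} reads
\begin{equation}\label{coduv}
(k_1)_v=-t\,\frac{E_v}{E},\qquad (k_2)_u=t\,\frac{G_u}{G}.
\end{equation}
As $dk_1=(1+\mu)\,dt$ and $dk_2=-(1-\mu)\,dt$, we get
$$
M\nabla\log t=-\frac{(k_2)_u}{tE}\,\partial_u+\frac{(k_1)_v}{tG}\,\partial_v
=-\frac{G_u\,\partial_u+E_v\,\partial_v}{EG}.
$$
The divergence of this field is
$$
-\frac1{\sqrt{EG}}\left[\left(\frac{G_u}{\sqrt{EG}}\right)_u
+\left(\frac{E_v}{\sqrt{EG}}\right)_v\right],
$$
which is the usual expression for $2\kappa$ in orthogonal parameters.
\end{proof}

\section{Umbilical points of Weingarten pairs}\label{s3}

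\begin{definition}
A Codazzi pair is a Weingarten pair for $W$ if $W(H,K)=0$ on $\Si$, where $W$
is a smooth function on an open subset of $\R^2$ containing the image of
$(H,K)$.
\end{definition}

We denote the two partial derivatives of $W$ by $W_H$ and $W_K$.

\begin{theorem}[{\cite[Theorem 1]{AEG}}]\label{hopf}
Let $(I,II)$ be a Weingarten pair on $\Si$ for a function $W$ with
\begin{equation}\label{hyp}
W_H(s,s^2)+2s\,W_K(s,s^2)\ne0
\end{equation}
whenever $(s,s^2)$ lies in its domain. Then either every point is umbilical,
or each umbilical point is isolated and has negative index. If $\Si$ is a
topological sphere, the first alternative holds.
\end{theorem}

The proof in \cite{AEG} follows the route of Hartman and Wintner \cite{HW} and
Chern \cite{Ch2}. It shows that the Hopf differential satisfies
$|Q_{\bar z}|\le h|Q|$ in a conformal parameter, and then quotes the
description of the zeros of such functions from \cite{AdCT}. Bryant \cite{Br}
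avoids this last step by constructing a new metric and a differential that is
holomorphic for it, but still needs the Korn--Lichtenstein theorem. Below,
zeros of finite order are treated through the leading Taylor term, as in
Hopf's work on analytic surfaces \cite{Ho}. Zeros of infinite order are the
real difficulty. For them we use \eqref{div} in a comparison modelled on the
proof of the Schwarz lemma.

\begin{proof}
Let $p$ be an umbilical point. By \eqref{hyp}, the implicit function theorem
solves $W(H,H^2-t^2)=0$ near $p$ as $H=f(t^2)$, with $f$ smooth around $0$.
Choose any coordinates $(x,y)$ centred at $p$ such that
$\partial_x,\partial_y$ are orthonormal \emph{at $p$}, and put $z=x+iy$,
$r=|z|$. Let $e_1,e_2$ be a smooth orthonormal frame that equals
$\partial_x,\partial_y$ at $p$, and write
$$
S_0e_1=a\,e_1+b\,e_2,\qquad S_0e_2=b\,e_1-a\,e_2,\qquad q=a-ib .
$$
Then $q$ is smooth and $|q|=t$. Where $q\neq0$, the principal direction of
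$k_1$ makes the angle $-\frac12\arg q$ with $e_1$.

\medskip\noindent
\emph{Case 1: $q$ vanishes at $p$ to finite order $n\ge1$.}
We have $dH=f'(t^2)\,d(a^2+b^2)=O(t)$, and the terms of $\nabla S_0$ in which
the frame is differentiated are also $O(t)$. So \eqref{cod}, with $X=e_1$ and
$Y=e_2$, gives
$$
e_1(b)-e_2(a)=O(t),\qquad e_1(a)+e_2(b)=O(t).
$$
That is, $(e_1+ie_2)q=O(t)=O(r^n)$. If $P$ is the homogeneous Taylor term of
$q$ of degree $n$, the terms of degree $n-1$ in this relation give
$P_x+iP_y=0$. Hence
$$
q=c\,z^n+O(r^{n+1}),\qquad c\ne0,
$$
and $p$ is an isolated umbilical point of index $-n/2$.

\medskip\noindent
\emph{Case 2: $q$ vanishes at $p$ to infinite order.}
Lemma \ref{ldiv} applies near $p$ with $\mu=2tf'(t^2)$. The endomorphism
$M=\Id-2f'(t^2)S_0$ is smooth also at the umbilical points, and $M(p)=\Id$.
Thus, in our coordinates, the operator $L=\dv(M\nabla\,\cdot\,)$ has
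second-order coefficients $\delta_{ij}+O(r)$, bounded first-order
coefficients, and no term of order zero. The function
$$
\psi=\log r-\sqrt r
$$
has first derivatives $O(r^{-1})$ and second derivatives $O(r^{-2})$, so
$$
L\psi=\psi_{xx}+\psi_{yy}+O(r^{-1})=-\tfrac14\,r^{-3/2}+O(r^{-1}).
$$
Fix $R>0$ so small that, for $0<r\le R$, the operator $L$ is elliptic, $\psi$
is strictly increasing in $r$, and $L\psi<-2|\kappa|$.

For each $n\ge1$, the function $w=t\,e^{-n\psi}$ tends to $0$ at $p$, and so
it is continuous on the disc $r\le R$. It has no positive interior maximum,
since at such a point \eqref{div} would give
$$
0\ge L\log w=2\kappa-n\,L\psi>0 .
$$
Therefore $w$ attains its maximum on the circle $r=R$, which means that
$$
t\le e^{\,n(\psi(r)-\psi(R))}\max_{r=R}t\qquad\mbox{for }0<r<R .
$$
Letting $n\to\infty$, we find that $t$ vanishes on the disc.

\medskip
By Case 2, the set where $S_0$ vanishes to infinite order is open. It is also
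closed, so it is either $\Si$ or empty. If it is empty, Case 1 applies to
every umbilical point. This cannot happen on a sphere, where the indices would
add up to $2$ by the Poincar\'e--Hopf formula for line fields \cite{Ho}.
\end{proof}

\begin{remark}
The division into two cases uses the $\mathcal C^\infty$ setting of
\cite{AEG}. We make no claim about the versions with finite differentiability,
such as that of \cite{HW}.
\end{remark}

\section{Applications in Euclidean space}\label{s4}

Now let $(I,II)$ be the fundamental forms of an immersion $\x:\Si\to\R^3$ with
unit normal $N$, so that $dN=-d\x\circ S$ and $\kappa=K$.

\begin{definition}
The surface is special Weingarten of elliptic type if $H=f(H^2-K)$ for a
differentiable function $f$ on an interval $[0,s_0)$, $0<s_0\le\infty$, which
satisfies $4sf'(s)^2<1$ there.
\end{definition}

\begin{theorem}\label{clas}
Let $\Si$ be a complete special Weingarten surface of elliptic type immersed
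in $\R^3$.
\begin{enumerate}
\item If $K\ge0$, then it is a round sphere, a plane or a right circular
cylinder.
\item If $K\le0$, then either it is a right circular cylinder or $f(0)=0$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 7]{AEG}, except that in the second item the surface is
there assumed to be properly embedded. That proof combines Theorem \ref{hopf},
Bryant's metric, Wu's theorem on convex hypersurfaces \cite{Wu}, height
estimates, and the theory of properly embedded ends of \cite{M,KKS,RoS}.
G\'alvez, Mart\'inez and Teruel \cite{GMT} removed the embeddedness assumption
from the second item, and refer to \cite{AEG} for the first.

We shall deduce both items from the next lemma. It uses the following theorem
of Sacksteder \cite{Sa}: \emph{a complete connected surface immersed in
$\R^3$, with $K\ge0$ everywhere and $K>0$ somewhere, is embedded as the
boundary of a closed convex set with nonempty interior.} Its other ingredients
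are the volume computation in Steiner's formula and the cutoff technique of
the Liouville theorems of Yau and Karp \cite{Y,Ka}. Cheng
\cite[Section 4]{Cg} uses a related cutoff argument to find umbilical points
on compact cubic Weingarten surfaces.

\begin{lemma}\label{lconv}
Let $\Si$ be a complete surface immersed in $\R^3$ with $K\ge0$ and
$K\not\equiv0$. If $dH=\mu\,dt$ on $\Si^*$ with $|\mu|\le1$, then $\Si$ is a
round sphere.
\end{lemma}

\begin{proof}
By Sacksteder's theorem, $\Si$ bounds a closed convex set $C$. The hypotheses
do not depend on the orientation, so we let $N$ point into $C$. Then
$k_2\ge0$, that is, $t\le H$.

Let $B_R$ be the closed ball of radius $R$ about the origin. For $s>0$, the
map $(p,s)\mapsto p-sN(p)$ is injective, because $p$ is the unique point of
$C$ nearest to $p-sN(p)$. Its Jacobian is $(1+sk_1)(1+sk_2)\ge2sH$, and it
sends $(\Si\cap B_{2R})\times(0,R)$ into $B_{3R}$. Comparing volumes,
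\begin{equation}\label{growth}
\int_{\Si\cap B_{2R}}t\ \le\ \int_{\Si\cap B_{2R}}H\ \le\
\frac{\operatorname{vol}(B_{3R})}{R^2}=36\pi R .
\end{equation}

Given $\varepsilon>0$, put
$$
\eta=\min\{1,(2-|\x|/R)_+\},\qquad \varphi=(t-\varepsilon)_+\,\eta^2 .
$$
Then $|\nabla\eta|\le1/R$, and $\varphi$ is a Lipschitz function with compact
support in $\Si^*$. Since $|\mu|\le1$, we have $0\le M\le2\,\Id$. Completing
the square with $V=\eta\nabla t+(t-\varepsilon)\nabla\eta$, we obtain almost
everywhere on $\{t>\varepsilon\}$
$$
-\met{M\nabla\log t}{\nabla\varphi}
=\frac{(t-\varepsilon)^2\met{M\nabla\eta}{\nabla\eta}-\met{MV}{V}}{t}
\le2t\,|\nabla\eta|^2 ,
$$
while $\nabla\varphi=0$ almost everywhere outside this set. Now multiply
\eqref{div} by $\varphi$, integrate by parts and use \eqref{growth}:
$$
\int_{\Si\cap B_R}K\,(t-\varepsilon)_+\ \le\ \int_\Si K\varphi\ \le\
\int_\Si t\,|\nabla\eta|^2\ \le\ \frac{36\pi}{R}.
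$$
Letting $R\to\infty$ and then $\varepsilon\to0$ gives $Kt\equiv0$.

So $S=H\,\Id$ on a connected component $U$ of $\{K>0\}$, and \eqref{cod} gives
$dH=0$ there. Thus $K$ is a positive constant on $U$, and $U$ is closed as
well as open. Hence $\Si=U$ is totally umbilical, complete and not flat, so it
is a round sphere.
\end{proof}

The case $K\le0$ will be reduced to this lemma by passing to a parallel
surface. We take this device from \cite{GMT}; it goes back to Smyth and Xavier
\cite{SX}. What we add is that the parallel surface inherits the hypothesis
$|\mu|\le1$.

\begin{proof}[Proof of Theorem \ref{clas}]
Reversing $N$ changes $f$ into $-f$, so we may assume that $c=f(0)\ge0$. On
$\Si^*$ we have $dH=\mu\,dt$ with $\mu=2tf'(t^2)\in(-1,1)$. As functions of
$t$, the curvature $k_1=f(t^2)+t$ has positive derivative and $k_2=f(t^2)-t$
has negative derivative. In particular
$$
k_1\ge c\ge k_2,
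$$
and both inequalities are strict on $\Si^*$.

If $c=0$, the second item holds trivially. Moreover $K<0$ on $\Si^*$, so
$K\ge0$ forces $t\equiv0$ and $H\equiv0$, and $\Si$ is a plane. From now on
$c>0$.

Suppose first that $K\equiv0$. Then $k_2\equiv0$, so $t$ and $k_1$ are
constant. By \eqref{coduv}, $E_v=G_u=0$, so a unit principal field $e_2$ for
$k_2$ is parallel. Since $Se_2=0$, it is constant in $\R^3$. The differential
of $\x+N/k_1$ takes values in $\R e_2$, and therefore $\Si$ lies on a right
circular cylinder of radius $1/k_1$. Being complete, it covers this cylinder.

If $K\ge0$ and $K\not\equiv0$, then $\Si$ is a round sphere by Lemma
\ref{lconv}. This proves the first item.

Finally, let $K\le0$, so that $k_1\ge c>0\ge k_2$. Put $\rho=2/c$ and
$\widetilde\x=\x+\rho N$. Then $d\widetilde\x=d\x\circ(\Id-\rho S)$, with
$1-\rho k_1\le-1$ and $1-\rho k_2\ge1$. Hence $\widetilde\x$ is a complete
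immersion. Its principal curvatures for the normal $-N$ are
$$
\widetilde k_i=\frac{k_i}{\rho k_i-1},\qquad\mbox{and}\qquad
\widetilde k_1>\frac1\rho>\widetilde k_2\ge0 .
$$
So $\widetilde K\ge0$ and $\widetilde\x$ has no umbilical points. The function
$k\mapsto k/(\rho k-1)$ has negative derivative, whence
$d\widetilde k_1=-\alpha\,dt$ and $d\widetilde k_2=\beta\,dt$ for positive
functions $\alpha,\beta$. Consequently
$$
d\widetilde H=\frac{\alpha-\beta}{\alpha+\beta}\,d\widetilde t .
$$
As $\widetilde\x$ is not a round sphere, Lemma \ref{lconv} shows that
$\widetilde K\equiv0$. Thus $K\equiv0$, and we have seen that $\Si$ is then a
right circular cylinder.
\end{proof}

\end{document}
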